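# Exact closing conditions for Bäcklund transforms of discrete pseudospherical surfaces of revolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Raujouan, Rossman and Suda gave a sufficient condition for single and double Bäcklund transforms of a rotational circular net with $K=-1$ to be periodic. We give an explicit necessary and sufficient condition for transforms of every order, with real, complex or repeated parameters, and we determine the least period. When the rotational net is not a pseudosphere, we also characterize the doubly periodic transforms. Finally, we construct families of immersed non-rotational tori with $K=-1$ depending on arbitrarily many parameters.

## 1. Introduction

A *cK-net* is a circular net $x$ with unit vertex normals $n$ and Gaussian curvature $-1$ on every face. Throughout, the *seed* is a cK-net of revolution
$$x(j,k)=(f_j\cos k\theta,\ f_j\sin k\theta,\ h_j),\qquad n(j,k)=(a_j\cos k\theta,\ a_j\sin k\theta,\ b_j)$$
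on $I\times\mathbb Z$, where $I\subset\mathbb Z$ is an interval, $f_j>0$ and $0<|\theta|<\pi$. By [RRS, §2], there is a constant $\kappa>0$ with
$$f_j^2+a_j^2=\kappa^{-2}.$$
The seeds with $\kappa=1$ are the discrete pseudospheres.

### Previous results

Schief [S] and Hoffmann–Sageman-Furnas [HS] introduced Bäcklund transformations of cK-nets and computed transforms of the straight line. Raujouan, Rossman and Suda asked when a transform of a rotational seed is periodic. To my knowledge, their answer is the best available.

> **Theorem** ([RRS, Theorems 4.4 and 4.8]). Suppose that the seed closes after $k_0$ steps, and that the Möbius map propagating the Bäcklund data in the $k$-direction has trivial $N_0$-th power. Then the single transform with real parameter $\alpha$ has period $\operatorname{lcm}(k_0,N_0)$. The same holds for the real double transform with parameters $\alpha,-\alpha$, where $\sin\alpha\in\mathbb R$.

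This condition is only sufficient, and it is not solved for $\alpha$. It covers orders one and two, and one lattice direction.

Related results exist for other classes of surfaces. Resonance points for discrete Darboux transforms appear in [CLO1, CLO2], and discrete isothermic tori in [CLO2, LPR]. Dressings of smooth Delaunay surfaces are analysed in [KRS].

Our tools are simple-factor dressing [TU] and polynomial Killing fields. Quaternionic polynomial Lax matrices are studied in [HSS].

### Nets and transforms

Identify $\mathbb R^3$ with $\operatorname{Im}\mathbb H$, where $\mathbb H\subset M_2(\mathbb C)$, and put $e=(0,0,1)$. Let $z$ be a central variable. For $P\in\mathbb H[z]$, let $\bar P$ be its coefficientwise quaternionic conjugate. Then $\det P=P\bar P$ is a real polynomial of degree $2\deg P$.

Given $(x,n):I\times\mathbb Z\to\mathbb R^3\times S^2$, attach to each oriented edge $p\to q$ the polynomial
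$$E_{qp}=1+z(x_q-x_p)+z^2n_qn_p .$$
The *transport* along a path is the ordered product of these polynomials. We call $(x,n)$ a **net** if:

- **(R)** $n_q(x_q-x_p)=-(x_q-x_p)n_p$ on every edge;
- **(F)** on every face, the two transports from $(j,k)$ to $(j+1,k+1)$ agree.

By Lemma 1 below, nets are cK-nets in which degenerate faces are allowed. Such faces can also occur in the transforms of [HS, RRS].

A **transform of order $d$** from a net $(x,n)$ to a net $(\tilde x,\tilde n)$ is a family of polynomials $G_p\in\mathbb H[z]$ of degree $d$ such that
$$
\begin{gathered}
G_p(0)=1,\qquad \tilde x_p=x_p+\operatorname{Im}G_p'(0),\\
z^dG_p(1/z)\,n_p=\tilde n_pG_p(z),\qquad G_qE_{qp}=\tilde E_{qp}G_p .
\end{gathered}\tag{1}
$$
We require that $g=\det G_p$ be independent of $p$, have no real zeros, and be coprime to every $\det E_{qp}$. We also call the net $(\tilde x,\tilde n)$ a transform.

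Transforms compose by multiplication, and $\bar G$ is a transform in the opposite direction. Section 2 shows that the definition includes all real nets obtained by iterating the Bäcklund transformations of [HS, RRS]. For those, coprimality is exactly the invertibility of the Möbius maps used in [RRS].

### New results

For $\sigma>0$ put
$$D_\sigma(z)=(1-z^2)^2+4\sigma^2z^2.$$
These polynomials have no real zeros and are pairwise coprime. They are square-free unless $\sigma=1$. For $0<\nu<|\theta|/2\pi$ and integers $N\ge1$, define
$$
\sigma(\nu)=\frac1\kappa\left(1-\frac{\tan^2\pi\nu}{\tan^2(\theta/2)}\right)^{-1/2},\qquad
R_N=\prod_{\substack{\mu\in\mathbb Z\\ 0<\mu<N|\theta|/2\pi}}D_{\sigma(\mu/N)} .
$$
The function $\sigma(\nu)$ is an increasing bijection onto $(1/\kappa,\infty)$.

At each vertex of the seed put
$$X=e+2z\,x\times e+z^2\,nen .$$
For a transform $G$ of the seed, let $\Pi$ be the monic real polynomial of least degree for which $\Pi\,GXG^{-1}$ is a polynomial. It divides $g$. We will see that it is the same at every vertex, so it can be computed from the initial data.

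Call a net *rotational* if the shift $k\mapsto k+1$ acts on it as a rotation.

**Theorem A.** *For any transform of any seed and any $N\geq1$, the following are equivalent.*

*(a) The shift $k\mapsto k+N$ acts on $(\tilde x,\tilde n)$ as an orientation-preserving Euclidean motion.*

*(b) It acts as the rotation by $N\theta$ about the axis of the seed.*

*(c) $\Pi$ divides $R_N$.*

*The transform is rotational if and only if $\Pi=1$. It is $N$-periodic in $k$ if and only if*
$$N\theta\in2\pi\mathbb Z\quad\text{and}\quad \Pi\mid R_N .$$
*If $g$ is square-free, then $\Pi=\prod(z-\zeta)$, taken over the zeros $\zeta$ of $g$ for which $\ker G(\zeta)$ is not one of the at most two eigenlines of $X(\zeta)$.*

Closedness of the seed is thus a conclusion rather than a hypothesis. In the setting of [RRS] we obtain a complete answer.

**Corollary.** *A non-rotational single or double transform with parameter $\alpha$ is periodic in $k$ if and only if $\theta/2\pi$ is rational and*
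$$\frac1{\sin^2\alpha}=\kappa^2\left(1-\frac{\tan^2\pi\nu}{\tan^2(\theta/2)}\right)\quad\text{for some rational }\nu\in\Big(0,\frac{|\theta|}{2\pi}\Big).$$
*Its least period is then the least common denominator of $\nu$ and $\theta/2\pi$. A closed seed has a non-rotational periodic single transform if and only if $\kappa>1$.*

For a given period, iteration beyond an explicit order produces nothing new.

**Theorem B.** *The least order of a transform from a rotational net to $(\tilde x,\tilde n)$ is $\frac12\deg\Pi$. In particular, if $(\tilde x,\tilde n)$ is $N$-periodic and $N|\theta|=2\pi w$, this order is at most $2(w-1)$. If $w=1$, the net is itself rotational.*

Now let $I=\mathbb Z$ and $\gamma=(J,L)$, with $J\ge1$ and $L\ge0$. If $\gamma$ is a period of the seed, its transport along a monotone path from $p$ to $p+\gamma$ has the form $A_\gamma+C_\gamma X_p$. Here $A_\gamma,C_\gamma\in\mathbb R[z]$ are independent of $p$ (see §6).

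**Theorem C.** *Let $\kappa\neq1$, and let the transform be periodic in $k$. Then it has period $\gamma$ if and only if the seed has period $\gamma$ and $\Pi\mid C_\gamma$.*

**Theorem D.** *Let $0<\kappa<1$, let $J\ge4$ be even, and let $\theta=2\pi/k_0$ with an integer $k_0\ge3$. There is a seed with these data which is an embedded torus with $J\times k_0$ faces and has the following property. For every integer $w\ge2$ and $N=wk_0$, it has a continuous family of transforms $\mathcal N^\xi$, $\xi\in\mathbb C^{w-1}$, such that:*

1. *$\mathcal N^0$ is the seed, and every $\mathcal N^\xi$ has periods $(J,0)$ and $(0,N)$.*
2. *$\Pi=\prod_{\xi_\mu\neq0}D_{\sigma(\mu/N)}$. In particular, $\mathcal N^\xi$ is non-rotational for $\xi\ne0$.*
3. *No two of these parametrized nets differ by an orientation-preserving motion.*
4. *For small $\xi$, $\mathcal N^\xi$ is an immersed polyhedral torus whose faces are all nondegenerate, convex and circular, with $K=-1$.*

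Part 2 shows that the bound $2(w-1)$ in Theorem B is sharp. As in [HS, RRS], $K$ is defined by the vertex normals and not by angle defect, so these tori do not conflict with Gauss–Bonnet.

## 2. Preliminaries

Label the vertices of a face $0,1,12,2$ in cyclic order. Call the face *nondegenerate* if its diagonals are linearly independent and each edge has $x_q\ne x_p$ and $n_q\neq-n_p$.

On a nonzero edge, (R) says that $n_q$ is the reflection of $n_p$ in the plane perpendicular to the edge. This is the usual condition on the normals of a circular net. The curvature of a circular face is given by
$$(n_{12}-n_0)\times(n_1-n_2)=K\,(x_{12}-x_0)\times(x_1-x_2).$$
Comparing coefficients shows that (R) is equivalent to
$$z^2E_{qp}(1/z)\,n_p=-n_qE_{qp}(z).\tag{2}$$
It also gives
$$\det E_{qp}=(1-z^2)^2+z^2\big(|x_q-x_p|^2+|n_q-n_p|^2\big).\tag{3}$$

**Lemma 1.** *Every cK-net is a net. Every nondegenerate face of a net is circular and has $K=-1$.*

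*Proof.* For $y=x$ or $y=n$, put
$$\Omega(y)=(y_{12}-y_1)(y_1-y_0)-(y_{12}-y_2)(y_2-y_0).$$
Then $\operatorname{Im}\Omega(y)=(y_{12}-y_0)\times(y_1-y_2)$. Assume (R). In both transports from $0$ to $12$, the coefficients of $1,z,z^3,z^4$ are
$$1,\qquad x_{12}-x_0,\qquad -n_{12}(x_{12}-x_0)n_0,\qquad -n_{12}n_0 .$$
Comparing the remaining coefficient gives
$$E_{12,1}E_{1,0}-E_{12,2}E_{2,0}=z^2\big(\Omega(x)+\Omega(n)\big).\tag{4}$$

Write $\Omega(x)=Q_1-Q_2$ for the two products in its definition. The cross-ratio of the face is a nonzero real multiple of $Q_1^{-1}Q_2$. So a nondegenerate face is circular exactly when $Q_2\in\mathbb RQ_1$.

On a cK-face, each edge of $n$ is a real multiple of the corresponding edge of $x$. Hence $\Omega(x)+\Omega(n)\in\mathbb RQ_1$, and $Q_1\notin\mathbb R$ by nondegeneracy. The imaginary part of this sum vanishes because $K=-1$. So the sum vanishes, which proves (F).

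Conversely, suppose $\Omega(n)=-\Omega(x)$ on a nondegenerate face. If the face were nonplanar, its edges would satisfy only one linear relation. The four ratios of $n$-edges to $x$-edges would then have a common value $t$, giving $(1+t^2)\Omega(x)=0$, which is false.

So the face is planar, with unit normal $v$, and $Q_1,Q_2\in\mathbb R+\mathbb Rv$. By (R), $Q_1^{-1}Q_2$ commutes with $n_0$. If it were nonreal, then $n_0=\pm v$, all four normals would agree, and $\Omega(n)=0$, which is again false. Thus the face is circular. Taking imaginary parts gives $K=-1$. ∎

**Comparison with [HS, RRS].** Those papers obtain a net from a frame $\Phi(\lambda)$ by
$$x=2\operatorname{Im}(\Phi^{-1}\partial_\lambda\Phi),\qquad n=\Phi^{-1}e\Phi\qquad\text{at }\lambda=1.$$
Their Lax and Bäcklund matrices are Laurent polynomials satisfying $\mathcal W(-\lambda)=e\mathcal W(\lambda)e^{-1}$.

Let $\hat\Phi=\mathcal W\Phi$, where $\mathcal W$ is a product of such matrices, has quaternionic coefficients, and involves the powers $\lambda^{-d_2},\dots,\lambda^{d_1}$. Put
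$$P(z)=(1-z)^{d_1}(1+z)^{d_2}\,\hat\Phi(1)^{-1}\,\mathcal W\Big(\frac{1+z}{1-z}\Big)\,\Phi(1).$$
This construction respects products. The substitution $z\mapsto1/z$ corresponds to $\lambda\mapsto-\lambda$, and we get
$$P(0)=1,\qquad \operatorname{Im}P'(0)=\hat x-x,\qquad z^{d_1+d_2}P(1/z)\,n=(-1)^{d_1}\hat nP(z).$$

A Lax matrix has $d_1=d_2=1$ and determinant $(\lambda-\lambda^{-1})^2+4/\sin^2\delta$. Hence $\det P=D_{|\sin\delta|}$ and $\operatorname{Re}P'(0)=0$, so $P=E_{qp}$.

It follows that products of Bäcklund matrices satisfy (1), up to an irrelevant global sign of $\tilde n$. Their determinants give
$$g=1\mp2z\cos\alpha+z^2\ \ \text{(single)},\qquad g=D_{|\sin\alpha|}\ \ \text{(double)}.\tag{5}$$
In both cases $g\mid D_{|\sin\alpha|}$. Coprimality means $\sin^2\alpha\ne\sin^2\delta$ on each edge. The Möbius matrices of [RRS, §4] have determinant $4(\sin^2\alpha/\sin^2\delta-1)$, so this is precisely their invertibility.

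**Lemma 2.** *Let $G_1P_0=P_1G_0$ in $\mathbb H[z]$, with $G_0(0)=G_1(0)=1$. Suppose that $\det G_0=\det G_1$ is coprime to $\det P_0\neq0$. If $G_0P_0G_0^{-1}$ or $G_0^{-1}P_1G_0$ is a polynomial, then $G_1=G_0$.*

*Proof.* Use, respectively,
$$G_1G_0^{-1}=P_1(G_0P_0G_0^{-1})^{-1}\qquad\text{or}\qquad G_0^{-1}G_1=(G_0^{-1}P_1G_0)P_0^{-1}.$$
The left side has finite poles only at zeros of $\det G_0$, and the right side only at zeros of $\det P_0$. So it is a quaternionic polynomial of determinant $1$, hence constant. Its value at $0$ is $1$. ∎

We will often use the following test. Suppose $G_0,G_1$ have the same square-free determinant $g$, and let $g(\zeta)=0$. Both matrices have rank one at $\zeta$, and $\operatorname{im}\bar G_0(\zeta)=\ker G_0(\zeta)$. Hence, for any polynomial $P$,
$$G_1PG_0^{-1}\text{ is regular at }\zeta\iff P(\zeta)\ker G_0(\zeta)\subset\ker G_1(\zeta).\tag{6}$$

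The antilinear map $(v_1,v_2)\mapsto(-\bar v_2,\bar v_1)$ sends each line $\ell\subset\mathbb C^2$ to $\ell^\perp$. It intertwines $P(\zeta)$ and $P(\bar\zeta)$ for every $P\in\mathbb H[z]$. We refer to this property as *reality*.

**Lemma 3** (simple-factor dressing). *Fix a net and a vertex $o$. Let $g\in\mathbb R[z]$ be square-free and palindromic, with $g(0)=1$, without real zeros, and coprime to all $\det E_{qp}$. Then $\ell_\zeta=\ker G_o(\zeta)$ defines a bijection between transforms with determinant $g$ and families of lines, indexed by the zeros of $g$, satisfying*
$$\ell_{\bar\zeta}=\ell_\zeta^\perp,\qquad \ell_{1/\zeta}=n_o\ell_\zeta.\tag{7}$$
*The transform depends continuously on the lines.*

*Proof.* By (1) and reality, the kernels of a transform satisfy (7) and are carried into one another by $E_{qp}(\zeta)$.

Conversely, transport the given lines by $E(\zeta)$. This is well defined by (F). By (2) and reality, (7) then holds at every vertex.

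At each vertex, build $G$ one conjugate pair of zeros at a time. If $P$ is the product built so far, replace it by $(1-z\omega)P$. Here $\omega$ is the quaternion with eigenvalue $1/\zeta$ on $P(\zeta)\ell_\zeta$ and $1/\bar\zeta$ on the orthogonal line. The result has $G(0)=1$, determinant $g$ and the prescribed kernels, and it depends continuously on the lines. It is unique with these properties, because by (6) the quotient of two solutions is a polynomial of determinant $1$.

Let $G_d$ be its leading coefficient, and put $\tilde n=G_dn$. By (7), the polynomial $\tilde n^{-1}z^dG(1/z)n$ has the same three properties, so it equals $G$. Comparing leading coefficients gives $n=\tilde nG_d$. Therefore $\tilde n^2=n^2=-1$, that is, $\tilde n\in S^2$. Put $\tilde x=x+\operatorname{Im}G'(0)$.

By (6), $G_qE_{qp}G_p^{-1}$ is a polynomial, and its determinant shows that it has degree two. Since $\operatorname{Re}G'(0)=g'(0)/2$ is independent of the vertex, its coefficients are $1$, $\tilde x_q-\tilde x_p$ and $\tilde n_q\tilde n_p$. So it equals $\tilde E_{qp}$. Finally, $\tilde E$ inherits (F) and (2) from $E$. ∎

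## 3. The Killing field of the seed

Put $c=\cos(\theta/2)$, $s=\sin(\theta/2)$ and $r=c+se$. The shift $k\mapsto k+1$ acts on the seed by conjugation with $r$. On the $k$-edge starting at $p$, we therefore have $E=rM_p$, where
$$M_p=r^{-1}+z(x_pr^{-1}-r^{-1}x_p)+z^2n_pr^{-1}n_p=c(1-z^2)-sX_p.\tag{8}$$
The transport over $k$ such edges is $r^kM_p^k$.

On a $j$-edge, (F) becomes $M_qE_{qp}=E_{qp}M_p$. On a $k$-edge, $X_q=rX_pr^{-1}$. Thus on every edge
$$X_qE_{qp}=E_{qp}X_p.\tag{9}$$
We have $nen=e-2bn$, and $x\times e$ has length $f$ and is orthogonal to $e$ and $n$. Consequently
$$
\Delta:=\det X=D_{1/\kappa},\qquad \det M=D_{|s|/\kappa},\qquad z^2X(1/z)=-nX(z)n^{-1}.\tag{10}
$$
Moreover, $X(\zeta)\neq0$ for every $\zeta\in\mathbb C$. Indeed, $X(0)=e$, and for $\zeta\ne0$ the component along $x\times e$ is nonzero. Being traceless, $X(\zeta)$ has at most two eigenlines.

For a transform, put $\tilde X=GXG^{-1}$. By (1) and (9),
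$$\tilde X_q=\tilde E_{qp}\tilde X_p\tilde E_{qp}^{-1}.$$
The finite poles of $\tilde X$ are zeros of $g$, where $\tilde E_{qp}$ is invertible. Hence $\Pi$ is independent of the vertex.

**Lemma 4.** *Write $M^N=A_N+C_NX$ with $A_N,C_N\in\mathbb R[z]$. Then $C_N$ is $R_N$ times a nonzero polynomial with only real zeros. Hence $GM^NG^{-1}$ is a polynomial if and only if $\Pi\mid R_N$.*

*Proof.* Put $A=c(1-z^2)$ and $y=s\sqrt\Delta$. Since $X^2=-\Delta$,
$$C_N=-s\,\frac{(A+iy)^N-(A-iy)^N}{2iy}=\text{const}\cdot\prod_{\mu=1}^{N-1}\Big(A\sin\frac{\pi\mu}N-y\cos\frac{\pi\mu}N\Big),$$
with a nonzero constant. For even $N$, the factor with $\mu=N/2$ is $A$, which has real zeros. For $\mu<N/2$, the factors with indices $\mu$ and $N-\mu$ multiply to a nonzero multiple of
$$\Big(1-\frac{\tan^2(\pi\mu/N)}{\tan^2(\theta/2)}\Big)(1-z^2)^2+\frac{4z^2}{\kappa^2}.$$
If $\mu<N|\theta|/2\pi$, this is a multiple of $D_{\sigma(\mu/N)}$. Otherwise its zeros satisfy $z=0$ or $1-z^2=tz$ with $t$ real, so they are real.

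The last assertion follows because $GM^NG^{-1}=A_N+C_N\tilde X$ and $\Pi$ has no real zeros. ∎

## 4. Proof of Theorem A

The main difficulty is necessity, since periodicity of the net does not formally imply periodicity of $G$. We use a growth argument based on three observations.

**(i) Transforms are bounded.** For real $z$ we have $|G_p(z)|^2=g(z)$. By interpolation, the coefficients of $G_p$ are bounded independently of $p$. The same holds for $\bar G_p=gG_p^{-1}$.

**(ii) The eigenvalues of $M$ separate.** At a zero of $\det M$, the trace $2c(1-z^2)$ is nonzero. So on a small punctured disc $\mathcal U$ about this zero, $g\neq0$ and $M(z)$ has nonzero eigenvalues of different moduli.

**(iii) A matrix fact.** *Let $S,T\in GL_2(\mathbb C)$ have equal determinants, and let the eigenvalues of $S$ have different moduli. If $\{T^mS^{-m}:m\in\mathbb Z\}$ is bounded, then $T$ commutes with $S$ and $\operatorname{tr}(TS^{-1})$ is real.*

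To prove (iii), scale both matrices by the same factor so that the determinants are $1$. If $v$ is a contracting eigenvector of $S$, then $T^mv\to0$ as $m\to+\infty$. If $v$ and $Tv$ were independent, this would give $T^m\to0$, contradicting $\det T=1$. So $v$ is an eigenvector of $T$. Letting $m\to-\infty$ treats the other eigenvector, so $S$ and $T$ commute. All integer powers of $TS^{-1}$ are now bounded. Its eigenvalues therefore have modulus one and product one, so its trace is real.

**(c) ⇒ (b).** Fix any vertex $p$, and let the subscript $k$ denote the vertex $p+(0,k)$. Define $\tilde\Psi_k$ for $k\in\mathbb Z$ by $\tilde\Psi_0=1$ and $\tilde\Psi_{k+1}=\tilde E_{k+1,k}\tilde\Psi_k$. With $M=M_p$, equation (1) gives
$$G_kr^kM^k=\tilde\Psi_kG_0.\tag{11}$$
Thus $(r^{-N}G_Nr^N)M^N=(r^{-N}\tilde\Psi_N)G_0$. If (c) holds, Lemmas 4 and 2 give
$$G_N=r^NG_0r^{-N}.\tag{12}$$
By (1), this implies (b). Clearly (b) implies (a).

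**(a) ⇒ (c).** Let the linear part of the motion be conjugation by the unit quaternion $\rho$. Put
$$T=\rho^{-1}\tilde\Psi_N\in\mathbb H[z],\qquad S=G_0M^NG_0^{-1}.$$
The shift by $N$ conjugates $\tilde E$ by $\rho$. Hence $\tilde\Psi_{mN}=\rho^mT^m$ for all $m\in\mathbb Z$, and (11) gives
$$T^mS^{-m}=\rho^{-m}G_{mN}\,r^{mN}G_0^{-1}.$$
By (i), this is bounded in $m$ for each $z\in\mathcal U$. Consider the rational function
$$U=TS^{-1}=\rho^{-1}G_Nr^NG_0^{-1}.\tag{13}$$
By (ii) and (iii), it commutes with $S=A_N+C_N\tilde X_0$, and hence with $\tilde X_0$. Its trace is real on an open set and is therefore constant. Consequently
$$U=u+\beta\tilde X_0,\qquad u\in\mathbb R,\quad\beta\in\mathbb R(z),\qquad u^2+\beta^2\Delta=\det U=1 .$$

We claim that $\beta=0$. If $\kappa\ne1$, this follows because $\Delta$ is square-free.

If $\kappa=1$, then $\Delta=(1+z^2)^2$, so $\beta=\beta_0/(1+z^2)$ for a real constant $\beta_0$. The leading coefficient of $G_k$ is $\tilde n_kn_k^{-1}$. Therefore
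$$U(0)=u+\beta_0e,\qquad U(\infty)=\tilde n_0(u-\beta_0e)\tilde n_0^{-1}.$$
On the other hand, substituting $\tilde n_N=\rho\tilde n_0\rho^{-1}$ and $n_N=r^Nn_0r^{-N}$ into (13) gives
$$U(\infty)=\tilde n_0\,\rho^{-1}r^N\,\tilde n_0^{-1}=\tilde n_0U(0)\tilde n_0^{-1}.$$
So $\beta_0=0$, which proves the claim.

Thus $U=\pm1$. Evaluating at $z=0$, we obtain
$$\rho=\pm r^N,\qquad T=\pm(A_N+C_N\tilde X_0).\tag{14}$$
In particular, $S$ is a polynomial, and Lemma 4 gives (c).

If the transform is $N$-periodic, we may take $\rho=1$. Then (14) gives $N\theta\in2\pi\mathbb Z$. Conversely, this condition together with (b) gives periodicity. The rotational case is $N=1$, for which $R_1=1$. The formula for $\Pi$ when $g$ is square-free is (6) with $P=X$. ∎

**Proof of the Corollary.** By (5), $1\neq\Pi\mid D_{|\sin\alpha|}$. The $D_\sigma$ are pairwise coprime. So $\Pi\mid R_N$ holds exactly when $|\sin\alpha|=\sigma(\nu)$ for some $\nu$ with $N\nu\in\mathbb Z$. This $\nu$ is unique, which gives the criterion and the least period.

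A single transform has $|\sin\alpha|\le1$. A rational $\nu$ with $\sigma(\nu)\le1$ exists exactly when $\kappa>1$. In that case, the initial values form a circle, and at most two of them give rotational transforms.

It remains to check that some such $\nu$ satisfies the coprimality requirement. For $k$-edges this follows from (10), since $|s|/\kappa<\sigma(\nu)$. For a $j$-edge, let $\zeta$ be a common zero of $\det E_{qp}$ and $D_{\sigma(\nu)}$, where $\sigma(\nu)<1$. Then $|\zeta|=1$, and $\zeta$ is a simple zero of $\det E_{qp}$. By (2) and reality, the line $\ell=\ker E_{qp}(\zeta)$ satisfies $n_p\ell=\ell^\perp$. By (9), it is an eigenline of $X_p(\zeta)$, say with eigenvalue $\tau$. Reality and (10) give $\bar\tau=-\tau/\zeta^2$. Hence
$$0\le|\tau|^2=\Delta(\zeta)/\zeta^2=4\big(\kappa^{-2}-\sigma(\nu)^2\big)<0,$$
a contradiction. So every $\nu$ with $\sigma(\nu)<1$ is allowed. ∎

## 5. Proof of Theorem B

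Suppose $F$ is a transform of order $d$ from a rotational net to $(\tilde x,\tilde n)$. Theorem A, applied to $\bar FG$, shows that $F^{-1}\tilde XF$ is a polynomial. So $\Pi\mid\det F$, and $d\geq\frac12\deg\Pi$.

For the reverse inequality, we remove the poles of $\tilde X$ by dressing, as one removes bubbletons in the smooth theory [HKS, Appendix B]. Assume $\Pi\ne1$, and put $Y=\Pi\tilde X$ at a base vertex. Then $\det Y=\Pi^2\Delta$. At each zero $\zeta$ of $\Pi$, the matrix $Y(\zeta)$ is nilpotent, and it is nonzero by minimality of $\Pi$. Set
$$\ell_\zeta=\ker Y(\zeta)=\operatorname{im}Y(\zeta).$$
By (1) and (10), $z^2\tilde X(1/z)=-\tilde n\tilde X(z)\tilde n^{-1}$. So the product $g_1$ of the distinct monic linear factors of $\Pi$ is palindromic, and the lines $\ell_\zeta$ satisfy (7) for $\tilde n$. Let $H$ be the corresponding transform of $(\tilde x,\tilde n)$, with determinant $g_1$.

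The quotient $Z=YH^{-1}$ is a polynomial, because $Y(\zeta)$ kills $\ker H(\zeta)$. Its determinant $\Pi^2\Delta/g_1$ vanishes at $\zeta$. Since $Y=ZH$, the image of $Z(\zeta)$ contains $\ell_\zeta$, and therefore equals $\ell_\zeta$. Thus $HYH^{-1}=HZ$ vanishes at every zero of $g_1$.

The denominator of $H\tilde XH^{-1}$ therefore divides $\Pi/g_1$. Repeating this step, we reach denominator $1$ by a transform of total order at most $\frac12\deg\Pi$. The resulting net is rotational by Theorem A. Reversing the transform proves the first assertion. The rest follows from $\deg R_N=4(w-1)$. ∎

## 6. Proof of Theorem C

Let $T_p$ and $\tilde T_p$ be the transports of the two nets along monotone paths from $p$ to $p+\gamma$. They are independent of the path by (F), and
$$G_{p+\gamma}T_p=\tilde T_pG_p.\tag{15}$$

Suppose the seed has period $\gamma$. By (9), $T_p$ commutes with $X_p$, so $T_p=A_\gamma+C_\gamma X_p$ with real rational coefficients. These are polynomials because $X_p$ is traceless and has no zeros. They are independent of $p$ because $T_qE_{qp}=E_{qp}T_p$.

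If $\Pi\mid C_\gamma$, then $G_pT_pG_p^{-1}$ is a polynomial. Lemma 2 gives $G_{p+\gamma}=G_p$, so the transform has period $\gamma$.

Conversely, suppose the transform has periods $\gamma$ and $(0,N)$. By (14) with $\rho=1$, its transport from $p$ to $p+(0,N)$ is $r^N(A_N+C_N\tilde X_p)$, where $r^N=\pm1$. Since $C_N\ne0$, it follows that $\tilde X_{p+\gamma}=\tilde X_p$.

Hence $\tilde T_p$ commutes with $\tilde X_p$. Write $\tilde T_p=A+C\tilde X_p$, with $A\in\mathbb R[z]$ and $C\in\mathbb R(z)$. Now $C^2\Delta=\det\tilde T_p-A^2$ is a polynomial. As $\kappa\ne1$, $\Delta$ is square-free, so $C$ is a polynomial. Since $C\tilde X_p$ is a polynomial, $\Pi\mid C$.

Finally, $G_p^{-1}\tilde T_pG_p=A+CX_p$ is a polynomial. Lemma 2, applied to (15), gives $G_{p+\gamma}=G_p$. By (1), the seed has period $\gamma$, and by (15), $C=C_\gamma$. ∎

## 7. Proof of Theorem D

We take the profile to be the boundary of a strip of flat quadrilaterals, so that its transport is scalar. This adapts the closed paths in Bianchi cubes used for isothermic nets in [LPR].

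### Step 1: an embedded seed

For $|a|<1$, put $f=\sqrt{\kappa^{-2}-a^2}$ and $b=\sqrt{1-a^2}$. Consider points $x=(f,0,h)$ with normals $n=(a,0,b)$. Call an edge between two such points *allowed* if $a'\ne\pm a$ and
$$h'-h=\eta(a,a'):=\frac{(a+a')^2(a'-a)}{(f+f')(b+b')}.$$
This condition is symmetric in the endpoints, and it gives
$$x'-x=-\frac{a+a'}{f+f'}\,(n'-n).$$
So (R) holds. Rotating an allowed edge produces nondegenerate isosceles trapezoids. By [RRS, §2], their curvature is $K=(a'^2-a^2)/(f'^2-f^2)=-1$.

Put $a=\varepsilon y$, and rescale the meridian plane using the coordinates
$$\Big(\frac{2(\kappa^{-1}-f)}{\kappa\varepsilon^2},\ \frac{4h}{\kappa\varepsilon^3}\Big).$$
The first coordinate and the rescaled increment $\eta$ extend analytically to $\varepsilon=0$. There they equal $y^2$ and $(y+y')^2(y'-y)$, so an edge has limiting slope $y+y'$. Around a four-cycle, the limiting increments sum to
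$$\sum_{j\bmod4}(y_j+y_{j+1})^2(y_{j+1}-y_j)=(y_0-y_2)(y_1-y_3)(y_1+y_3-y_0-y_2).\tag{16}$$

Write $J=2m+2$. Take a ladder with sides $P_0\dots P_m$ and $Q_0\dots Q_m$, and with rungs $P_jQ_j$. At $\varepsilon=0$, assign
$$y(P_j)=j-m,\qquad y(Q_j)=j+2m .$$
On each cell $P_jQ_jQ_{j+1}P_{j+1}$, the sum (16) vanishes and has nonzero derivative with respect to $y(Q_{j+1})$. Apply the implicit function theorem successively to $y(Q_1),\dots,y(Q_m)$. For small $\varepsilon>0$, the increments $\eta$ then sum to zero on every cell. So heights can be assigned to make all edges of the ladder allowed.

Use the boundary $P_m,\dots,P_0,Q_0,\dots,Q_m$ as a closed profile. In the limit, its $y$-values are
$$0,-1,\dots,-m,\ 2m,\dots,3m,$$
so the abscissae $y^2$ increase strictly along this chain. The closing edge $Q_mP_m$ has slope $3m$. The slopes along the chain are first less than $3m$ and then greater than $3m$. The chain therefore lies strictly below the closing edge, except at its ends.

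The limiting polygon is thus simple, and so is the profile for small $\varepsilon$. It lies in the half-plane $f>0$. Rotating it in steps of $2\pi/k_0$ gives a seed which is an embedded torus.

### Step 2: the transport around the profile is scalar

Every allowed edge satisfies (9). By (4), the two transports across a cell from $P_j$ to $Q_{j+1}$ differ by $z^2\Omega$ for some $\Omega\in\mathbb H$. Hence $\Omega X_{P_j}=X_{Q_{j+1}}\Omega$.

If $\Omega\neq0$, comparing the norms of the coefficients of $z$ gives $f(P_j)=f(Q_{j+1})$. This is false because $|y(P_j)|<y(Q_{j+1})$. So every cell is flat.

The two boundary paths from $P_0$ to $Q_m$ therefore have the same transport $\Psi$. Since $E_{pq}=\bar E_{qp}$, the transport around the profile is the scalar $\bar\Psi\Psi$. Thus $C_{(J,0)}=0$.

### Step 3: the family

Put $g=R_N=\prod_{\mu=1}^{w-1}D_{\sigma(\mu/N)}$. All the numbers $\sigma(\mu/N)$ exceed $1/\kappa>1$. So $g$ is square-free and coprime to $\Delta$. For small $\varepsilon$, chosen independently of $w$, it is also coprime to all edge determinants, by (3) and (10).

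Each factor of $g$ has four distinct imaginary zeros $\zeta_\mu,\bar\zeta_\mu,1/\zeta_\mu,1/\bar\zeta_\mu$. A solution of (7) is therefore a free choice of one line for each $\mu$.

Choose an eigenline of $X_o(\zeta_\mu)$ for each $\mu$. By reality and (10), the lines at the other zeros are also eigenlines. Let $H$ be the resulting transform, with target $\mathcal N^*$. By (6), $X^*=HXH^{-1}$ is a polynomial.

Since $\Delta(\zeta_\mu)\ne0$, the matrix $X_o^*(\zeta_\mu)$ has two distinct eigenlines. By (6), one of them is $\ell_\mu^0=\ker\bar H_o(\zeta_\mu)$. Call the other $\ell_\mu^\infty$. Identify $\mathbb{CP}^1\setminus\{\ell_\mu^\infty\}$ with $\mathbb C$ so that $\ell^0_\mu$ corresponds to $0$.

For $\xi\in\mathbb C^{w-1}$, let $F^\xi$ be the transform of $\mathcal N^*$ with determinant $g$ and lines $\xi_\mu$. Let $\mathcal N^\xi$ be its target. This is the transform $F^\xi H$ of the seed, and it depends continuously on $\xi$. Since $F^0=\bar H$, the net $\mathcal N^0$ is the seed.

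Applying (6) to $F^\xi X^*(F^\xi)^{-1}$ proves part 2. Part 1 then follows from Theorems A and C and Step 2.

### Step 4: non-congruence

Suppose $\mathcal N^{\xi'}$ is the image of $\mathcal N^\xi$ under a motion whose linear part is conjugation by $\rho$. Along the row through $o$, put
$$V_k=(F_k^\xi)^{-1}\rho^{-1}F_k^{\xi'}.$$
These matrices intertwine the transport of $\mathcal N^*$ with itself. By (11) and (12), the latter with $N=1$, this transport is $r^k(M^*)^k$, where $M^*=H_0MH_0^{-1}$. Hence
$$(M^*)^kV_0(M^*)^{-k}=r^{-k}V_kr^k .$$
By observation (i), this is bounded in $k\in\mathbb Z$ for each $z\in\mathcal U$. By (ii), $V_0$ must be diagonal in an eigenbasis of $M^*$. So $V_0$ commutes with $X_0^*$.

Suppose $V_0$ had a pole at $\zeta_\mu$. The pole would be simple, and its residue would have rank one, with kernel $\xi'_\mu$ and image $\xi_\mu$. The residue commutes with $X_0^*(\zeta_\mu)$, so these two lines would be $\ell^0_\mu$ and $\ell_\mu^\infty$ in some order. But $\ell_\mu^\infty$ was excluded. The same argument applies at the other three zeros.

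Thus $V_0$ is a polynomial of determinant $1$, and so $V_0=\rho^{-1}$. If $\rho$ were nonreal, $X_0^*$ would be a real polynomial times a fixed vector. This is impossible because $\det X_0^*=\Delta$ is square-free. Hence $\rho=\pm1$ and $F_0^\xi=F_0^{\xi'}$. So $\xi=\xi'$, which proves part 3.

### Step 5: immersion

On $\mathbb Z^2/(J\mathbb Z\times N\mathbb Z)$, the net $\mathcal N^0$ is a $w$-fold cover of an embedded torus with finitely many nondegenerate, strictly convex faces. For small $\xi$, the faces remain nondegenerate. By Lemma 1, they are circular with $K=-1$, and by continuity they remain convex.

The spherical link of each vertex is a simple closed polygon at $\xi=0$, and it remains simple for small $\xi$. The polyhedral map is therefore locally injective. This proves part 4. ∎
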